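# Arbitrary, group and coalition announcement logics are not axiomatisable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that validity in arbitrary public announcement logic (APAL), group announcement logic (GAL) and coalition announcement logic (CAL) is $\Pi^1_1$-complete, for every finite set of at least two agents. Hence none of them has a finitary axiomatisation, which settles a long-standing open problem. The same holds for positive APAL, which had been expected to be decidable. The lower bounds follow from one theorem about operators satisfying three simple conditions. That theorem also covers the dynamic versions of all ten language-based varieties of distributed knowledge of Galimullin and Kuijer. In contrast, the eight static versions without transfinite communication have recursively enumerable validities.

## 1. Introduction

A fact is distributed knowledge in a group if the members could learn it by sharing what they know. Galimullin and Kuijer [13] give twelve formal versions of this idea, ten of which share information through formulas. They leave the axiomatisation of these ten open. Their operators are *static*: the group learns that a fact was true before it communicated. The *dynamic* reading, where the group learns that the fact is true afterwards, leads to logics that quantify over announcements.

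The main such logics are APAL [4], GAL [1] and CAL [2]. Galimullin and Kuijer call the existence of finitary axiomatisations for them "one of the most pressing open problems in the area" [12].

### Previous results

- Finitary proof systems were proposed for APAL and GAL [4, 1]. Kuijer [15] showed that the key rule for APAL is unsound, and the GAL system has the same defect (see [12]). The infinitary system for APAL is sound and complete [5].
- French and van Ditmarsch [11] proved that APAL satisfiability is $\Pi^0_1$-hard. Ågotnes, van Ditmarsch and French [3] proved this for all three logics with two agents. With one agent the logics are decidable. This lower bound is compatible with a finitary axiomatisation, as first-order logic shows.
- Galimullin and Kuijer [12] proved $\Sigma^1_1$-hardness of satisfiability after adding *common knowledge* to the languages. They left the original logics open.
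- Finitary axiomatisations exist if models are given a memory [6], or if only Boolean announcements are quantified over [8].
- Decidability of APAL$^+$, which quantifies over positive formulas, was announced in [10], with the proof deferred. It was later listed as still to be shown [9].

### New results

Throughout, models are S5 models, there are countably infinitely many atoms, and the set of agents is finite with at least two members.

**Theorem 1.** *For each of APAL, GAL, CAL and APAL$^+$, satisfiability is $\Sigma^1_1$-complete and validity is $\Pi^1_1$-complete.*

The validities are therefore not recursively enumerable, or even arithmetical. No proof system with finite, effectively checkable proofs is sound and complete for any of these logics. The theorem refutes the announced decidability of APAL$^+$. It also refutes the co-r.e. upper bounds stated in [11, 3], which rested on the unsound finitary systems. The number of agents is optimal.

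**Theorem 2.**

1. *For each of the ten language-based varieties of distributed knowledge in [13], public announcement logic extended with its dynamic version has a $\Pi^1_1$-hard validity problem.*
2. *For each of the eight that do not use transfinite communication, the static logic of [13] has recursively enumerable validities.*

All the lower bounds are instances of Theorem 3 below.

### The idea

Let $\theta$ be a formula whose truth depends only on the connected component of the current world. Suppose $\theta$ is true, but becomes false when all marked worlds are deleted. Then a marked world lies at *finite* distance. If $\theta$ quantifies over announcements, that distance need not have any bound. This gives enough reachability to encode a recurrence condition without common knowledge.

We must also enforce a grid using a formula of bounded modal depth. We arrange that every finite labelled walk in the model has a copy passing through one fixed equivalence class, where our constraints apply. We then build a tiling by repeatedly copying and extending finite walks.

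Representing cells by equivalence classes, and comparing paths by quantified announcements, goes back to [11, 3]. Recurring tilings were used in [12]. The fact that an announcement can destroy definability underlies [15] and motivates [6]. Our last step resembles finite forcing in model theory.

## 2. The logics and the general theorem

Let $A$ be the set of agents, and fix distinct $a,b\in A$. A *model* $M$ consists of a nonempty set of worlds, an equivalence relation $\sim_i$ for each agent $i$, and a valuation. We write $[w]_i$ for the $\sim_i$-class of $w$, and $M|X$ for the submodel on a set $X$. The *component* of $w$ is the submodel of worlds connected to $w$ by a finite path along the relations.

Epistemic logic, EL, has Boolean connectives and knowledge operators $K_i$, with duals $\hat K_i$. A formula is *positive* if it is equivalent to one built from literals, $\top$ and $\bot$ using $\wedge$, $\vee$ and the $K_i$.

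Write $M|\alpha$ for the restriction of $M$ to the worlds satisfying $\alpha$. Public announcement logic adds the operators
$$M,w\models[!\alpha]\varphi\quad\text{iff}\quad M,w\models\alpha\text{ implies }M|\alpha,w\models\varphi,$$
with duals $\langle!\alpha\rangle$.

### Quantified announcements

For $G\subseteq A$, a *$G$-announcement* is a formula $\bigwedge_{i\in G}K_i\psi_i$ with each $\psi_i\in\mathrm{EL}$. The four logics extend public announcement logic as follows.

- **APAL:** $\langle!\rangle\varphi$ holds iff $\langle!\alpha\rangle\varphi$ holds for some $\alpha\in\mathrm{EL}$.
- **APAL$^+$:** the same, with $\alpha$ positive.
- **GAL:** $\langle G\rangle\varphi$ holds iff $\langle!\alpha\rangle\varphi$ holds for some $G$-announcement $\alpha$.
- **CAL:** $\langle\![G]\!\rangle\varphi$ holds iff there is a true $G$-announcement $\alpha$ such that $[!(\alpha\wedge\beta)]\varphi$ holds for all $(A\setminus G)$-announcements $\beta$.

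In particular, $\langle\![A]\!\rangle$ and $\langle A\rangle$ coincide.

### Distributed knowledge

Following [13], a *communication* by $G$ at $(M,w)$ is a family of EL formulas, each with a speaker in $G$. All these formulas are evaluated in $M$.

In a *simultaneous* communication, a formula with speaker $i$ must hold throughout $[w]_i$. In a *sequential* communication, it must hold at those worlds of $[w]_i$ that satisfy all earlier formulas. There are five modes:

- one formula per agent, either simultaneously or in turn;
- any number of formulas, either simultaneously, in an $\omega$-sequence, or in a sequence of arbitrary ordinal length.

The *outcome* $X$ is the set of worlds satisfying all the formulas. It contains $w$, by induction in the sequential case.

Static distributed knowledge $D_G\varphi$ holds if there is an outcome $X$ such that, for some $i\in G$ (alternatively, for all $i\in G$), $\varphi$ is true in $M$ throughout $[w]_i\cap X$. The five modes and two success conditions give ten varieties. The logics of [13] add one such operator to EL.

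The *dynamic* version $D^{\mathrm{dyn}}_G\varphi$ instead requires $M|X,w\models K_i\varphi$, for some or for all $i\in G$.

### The general theorem

An *operator* $\Delta$ assigns a truth value to $\Delta\varphi$ at every pointed model, for each $\varphi\in\mathrm{EL}$. Call it a *communication operator* if it satisfies the following conditions.

**(O1) Agent $a$ can share positive knowledge.** If $\chi$ is positive and $M,w\models\langle!K_a\chi\rangle(K_a\varphi\wedge K_b\varphi)$, then $M,w\models\Delta\varphi$.

**(O2) Communication respects symmetry.** If $M,w\models\Delta\varphi$, then $M|X,w\models\varphi$ for some set $X\ni w$ that is invariant under all automorphisms of $M$.

**(O3) Locality.** The truth of $\Delta\varphi$ at $(M,w)$ depends only on $w$ and its component.

**Theorem 3.** *For every communication operator $\Delta$, satisfiability in public announcement logic extended with $\Delta$ is $\Sigma^1_1$-hard. This holds already for formulas with three occurrences of $\Delta$, each applied to an EL formula, and two explicit announcements, both Boolean.*

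**Lemma 4.** *The following are communication operators: the quantifiers of APAL and APAL$^+$; $\langle G\rangle$ whenever $a\in G$; $\langle\![A]\!\rangle$; and all ten versions of $D^{\mathrm{dyn}}_{\{a,b\}}$.*

*Proof.* For (O1), the formula $K_a\chi$ is positive. It is equivalent to a $G$-announcement in which the other agents contribute $K_i\top$. When it is true, $a$ knows it, so in each of the five modes $a$ can say it while every other contribution is $\top$. Finally, $K_a\varphi$ implies $\varphi$.

For (O2), every restriction involved is to an intersection of EL-definable sets, and such sets are invariant under automorphisms. For $D^{\mathrm{dyn}}$ we also use that $K_i\varphi$ implies $\varphi$.

For (O3), the truth of EL formulas in a component depends only on that component. Hence the component determines both which announcements or communications are permitted at $w$ and what the component of $w$ is afterwards. ∎

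Sections 3–6 prove Theorem 3. Fix a communication operator $\Delta$.

## 3. A recurrence problem on $\mathbb Z^2$

We use the following theorem of Harel [14].

> Given a finite set $T$ of Wang tiles and $\tau^*\in T$, it is $\Sigma^1_1$-complete to decide whether $T$ tiles $\mathbb N^2$ with $\tau^*$ occurring infinitely often in the column $\{0\}\times\mathbb N$.

Call such a tiling *recurring*. Put $V=\{-1,0,1\}^2$, $e=(1,0)$ and $n=(0,1)$, and write $0$ for $(0,0)$.

A *system* consists of:

- a finite set $\Sigma$ of labels;
- subsets $\Sigma_0$ of *initial* labels and $\Sigma_*$ of *marked* labels;
- relations $C_v\subseteq\Sigma^2$ for $v\in V$, where $C_0$ is equality.

A *solution* is a map $c:\mathbb Z^2\to\Sigma$ such that $c(0)\in\Sigma_0$, every column contains a marked cell, and
$$(c(z),c(z+v))\in C_v\qquad(z\in\mathbb Z^2,\ v\in V).$$
It is *strong* if every column has an unmarked cell immediately below a marked cell.

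**Lemma 5.** *From $(T,\tau^*)$ one can compute a system that has a strong solution if there is a recurring tiling, and no solution otherwise.*

*Proof.* A label is a tile together with a subset of the four flags $Q,E,B,R$. We require that a label with both $E$ and $R$ has tile $\tau^*$. A label is initial if it has $Q$, $E$ and $B$. It is marked if it has $R$ but not $B$. The relations $C_v$ for $v\ne0$ express these rules:

1. If $z$ has $Q$, then so do $z+e$ and $z+n$, and their tiles match the tile at $z$.
2. If $z$ has $E$, then so does $z+n$.
3. If $z$ has $B$, then so do $z-n$ and $z+e+n$.
4. The cell $z$ has $R$ iff $z+e$ has $R$.

Given a recurring tiling, place arbitrary tiles outside $\mathbb N^2$. Put $Q$ on $\mathbb N^2$, $E$ on column $0$, and $B$ on the cells $(k,l)$ with $l\le k$. Put $R$ on those rows $l\ge0$ for which $(0,l)$ has tile $\tau^*$. The rules hold. In each column the marked cells form a nonempty set that is bounded below, so this is a strong solution.

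Conversely, take any solution. By rule 1 it tiles $\mathbb N^2$. Let $k\ge0$, and let $(k,l)$ be marked. By rule 3, every $(k,l')$ with $l'\le k$ has $B$, so $l>k$. By rules 2 and 4, $(0,l)$ has both $E$ and $R$, so its tile is $\tau^*$. Since $k$ was arbitrary, the tiling is recurring. ∎

Fix a system. We will compute a formula $\Phi$ that is satisfiable if the system has a strong solution, and only if it has a solution.

## 4. The formula

### Colours, nodes and moves

Choose satisfiable Boolean formulas, called *colours*,
$$h_t\quad(t\in\Sigma),\qquad p^j_v\quad(j\in\{0,1,2\},\ v\in V),$$
such that every valuation satisfies exactly one of them. Put $h=\bigvee_t h_t$. The colours $p^j_v$ form *layer $j$*. Restricting a model does not change the colour of any world.

A *node* is a $\sim_b$-class. A *node formula* is a Boolean combination of formulas $K_b\varphi$. Its truth value is constant on each node.

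Define sets of pairs of colours by
$$P_v=\{(p^j_v,p^j_{-v}):j\in\{0,1,2\}\}\quad(v\neq0),$$
$$P_0=\{(p^j_u,p^j_u):j\in\{0,1,2\},\ u\in V\}.$$
There is a *move* $x\xrightarrow{v}y$ between nodes if some $w\in x$ and $w'\in y$ have their pair of colours in $P_v$ and satisfy $w\sim_i w'$ for some $i\ne b$. The two witnesses $w,w'$ lie in a single layer. Moves are reversible: $x\xrightarrow{v}y$ iff $y\xrightarrow{-v}x$.

Write $\hat K_*\varphi$ for $\bigvee_{i\neq b}\hat K_i\varphi$, and put
$$\Diamond_v\varphi=\bigvee_{(p,q)\in P_v}\hat K_b\bigl(p\wedge\hat K_*(q\wedge\varphi)\bigr),\qquad \Box_v\varphi=\neg\Diamond_v\neg\varphi.$$
For a node formula $\varphi$, we have $x\models\Diamond_v\varphi$ iff $x\xrightarrow{v}y$ for some $y\models\varphi$.

### Local conditions

Define the node formulas
$$\begin{aligned}
\ell_t&=\hat K_b h_t,\\
\mathsf{link}^j_v&=\hat K_b(p^j_v\wedge\hat K_a p^j_{-v}),\\
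\mathsf{bad}&=\hat K_b(h\wedge\hat K_*\neg h)\ \vee\ \bigvee_{j,v}\hat K_b\bigl(p^j_v\wedge\hat K_*\neg(p^j_v\vee p^j_{-v})\bigr),\\
\mathsf{ok}&=\neg\mathsf{bad}\wedge\hat K_bh\wedge\bigwedge_{j,v}\mathsf{link}^j_v,\\
\mathsf{Loc}&=\mathsf{ok}\wedge\bigwedge_{u,v}(\Box_u\mathsf{ok}\wedge\Box_u\Box_v\mathsf{ok})\wedge\bigwedge_v\ \bigwedge_{(t,t')\notin C_v}\neg(\ell_t\wedge\Diamond_v\ell_{t'}).
\end{aligned}$$
A node satisfying $\mathsf{ok}$ satisfies some $\ell_t$, has a $v$-move for every $v\in V$, and has a $0$-move to itself.

### Defects

For $u,v\in V$ with $u+v\in V$, put
$$\mathsf{tri}^j_{u,v}=\mathsf{link}^j_{u+v}\wedge\Diamond_u\Diamond_vK_b\neg p^j_{-(u+v)}.$$
For $v\in V$, put
$$\mathsf{far}^j_v=\hat K_b(h\wedge K_a\hat K_bp^j_0)\wedge\Diamond_v(\hat K_bh\wedge K_b\neg p^j_0).$$
Let $\delta$ be the disjunction of all these formulas. It describes situations that cannot occur in any submodel of the intended grid model.

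### The quantified part

For an EL node formula $\theta$, abbreviate
$$\mathsf{Can}\,\theta=\Delta\hat K_a\theta.$$
Such a $\theta$ implies both $K_a\hat K_a\theta$ and $K_b\hat K_a\theta$. Thus (O1) and (O2) give:

**(C1)** If $\chi$ is positive and $M,w\models\langle!K_a\chi\rangle\theta$, then $M,w\models\mathsf{Can}\,\theta$.

**(C2)** If $\mathsf{Can}\,\theta$ holds somewhere in $M$, then $\theta$ holds somewhere in $M|X$ for some automorphism-invariant set $X$.

Finally, define
$$\begin{aligned}
\mathsf{col}&=p^0_0\vee p^0_n\vee p^0_{-n},\\
\mathsf{mark}&=\bigvee_{t\in\Sigma_*}h_t,\\
\sigma&=\hat K_bp^0_0\wedge\Diamond_nK_b\neg p^0_0,\\
\mathsf{Reach}&=\hat K_b\Bigl(\mathsf{col}\ \wedge\ [!(\mathsf{col}\vee\mathsf{mark})]\,\mathsf{Can}\,\sigma\ \wedge\ [!\mathsf{col}]\,\neg\mathsf{Can}\,\sigma\Bigr),
\end{aligned}$$
and
$$\boxed{\ \Phi=\Bigl(\bigvee_{t\in\Sigma_0}h_t\Bigr)\wedge K_a\bigl(\mathsf{Loc}\wedge\neg\mathsf{Can}\,\delta\wedge\mathsf{Reach}\bigr).\ }$$
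This formula is computable from the system and has the form stated in Theorem 3.

Informally, $\mathsf{Reach}$ says that a cell can be distinguished from the cell above it while the marks are present, but not after they are deleted.

## 5. From a strong solution to a model

**Proposition 6.** *If the system has a strong solution $c$, then $\Phi$ is satisfiable.*

*Proof.* For each $z\in\mathbb Z^2$, the model $M$ has a world $(z,h)$ of colour $h_{c(z)}$ and worlds $(z,j,v)$ of colour $p^j_v$, for all $j$ and $v$. Worlds of the same colour receive the same valuation.

Two worlds are $\sim_b$-related iff they have the same first coordinate. We identify nodes with points of $\mathbb Z^2$. Every agent other than $b$ has the classes
$$H=\{(z,h):z\in\mathbb Z^2\}\qquad\text{and}\qquad\{(z,j,v),\,(z+v,j,-v)\}.$$
For $v=0$ the latter class is a singleton.

The moves of $M$ are exactly $z\xrightarrow{v}z+v$. In any submodel, a $v$-move from what remains of $z$ can lead only to what remains of $z+v$.

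The world $(0,h)$ has an initial label, and $\mathsf{Loc}$ holds everywhere. We check that $\neg\mathsf{Can}\,\delta$ and $\mathsf{Reach}$ also hold everywhere, which gives $M,(0,h)\models\Phi$.

*No submodel satisfies $\delta$ at any world.* At node $z$, the first conjunct of $\mathsf{tri}^j_{u,v}$ implies that the world $(z+u+v,j,-(u+v))$ is present. The second conjunct implies that it is absent.

The first conjunct of $\mathsf{far}^j_v$ implies that $(z',j,0)$ is present whenever $(z',h)$ is. The second gives a counterexample at $z'=z+v$. By (C2), $\mathsf{Can}\,\delta$ is false throughout $M$.

*Every node $z$ satisfies $\mathsf{Reach}$.* We use the witness $w=(z,0,n)$, which satisfies $\mathsf{col}$.

Translation by $n$ is an automorphism of $M|\mathsf{col}$. An invariant set therefore contains $(z',0,0)$ iff it contains $(z'+n,0,0)$. So $\sigma$ is false throughout the restriction to any such set. By (C2),
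$$M|\mathsf{col},w\models\neg\mathsf{Can}\,\sigma.$$

Now let $N=M|(\mathsf{col}\vee\mathsf{mark})$. Since $c$ is strong, there is $k\in\mathbb Z$ such that $z+kn$ is unmarked and $z+(k+1)n$ is marked. Put
$$\rho=\begin{cases}(\Box_n)^{k}K_b\neg h&\text{if }k\ge0,\\ (\Box_{-n})^{-k}K_b\neg h&\text{if }k<0.\end{cases}$$
In $N$, this formula holds at node $z'$ iff $z'+kn$ is unmarked.

The formula $p^0_0\to\rho$ is positive. Announcing $K_a(p^0_0\to\rho)$ in $N$ deletes exactly the worlds $(z',0,0)$ for which $z'+kn$ is marked. It deletes $(z+n,0,0)$, and it keeps $w$, $(z+n,0,-n)$ and $(z,0,0)$. Hence $\sigma$ holds at $w$ afterwards. By (C1), $N,w\models\mathsf{Can}\,\sigma$. ∎

## 6. From a model to a solution

Suppose $M,s\models\Phi$, where $M$ is now an arbitrary model. Put $H=[s]_a$. Call a node *central* if it meets $H$. Call it *reachable* if a finite, possibly empty, sequence of moves leads to it from a central node.

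Every central node satisfies $\mathsf{Loc}$ and $\mathsf{Reach}$. Since $s\models h$ and its node is not bad, every world of $H$ satisfies $h$. By (C1),
$$M,w\not\models\langle!K_a\chi\rangle\delta\qquad\text{for all }w\in H\text{ and all positive }\chi.\tag{1}$$

Let $\mathcal E$ be the least set of formulas that contains $\top$, $\mathsf{bad}$ and every $\ell_t$, and is closed under $\wedge$ and every $\Diamond_v$. Its members are node formulas, and their negations are positive. Thus (1) applies to the announcements
$$\alpha(j,v,\psi)=K_a(p^j_v\to\neg\psi),\qquad\psi\in\mathcal E.$$
Such an announcement has two properties:

**(S1)** In a node that is not bad, every world outside layer $j$ survives. Indeed, no $a$-neighbour of such a world lies in layer $j$.

**(S2)** In a node satisfying $\psi$, no world of colour $p^j_v$ survives. This follows from reflexivity of $\sim_a$.

### 6.1 Consequences of the formula

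**Lemma 7 (triangles).** *Let $x$ be central and $\psi\in\mathcal E$.*

1. *If $u,v,u+v\in V$, then $x\models\Diamond_u\Diamond_v\psi\to\Diamond_{u+v}\psi$.*
2. *$x\models\Diamond_0\psi\to\psi$.*

*Proof.* For part 1, put $d=u+v$. Suppose that
$$x\xrightarrow{u}y\xrightarrow{v}y',\qquad y'\models\psi,\qquad x\not\models\Diamond_d\psi.$$
Fix witnesses for the two moves, and choose a layer $j$ used by neither. This is possible because there are three layers. Fix $w\in x\cap H$ and announce $\alpha(j,-d,\psi)$.

By $\mathsf{Loc}$, none of $x,y,y'$ is bad. By (S1), $w$ and the witnesses of both moves survive. By (S2), no world of colour $p^j_{-d}$ survives in $y'$.

Since $x\models\mathsf{link}^j_d$, there are worlds $r\in x$ and $r'\sim_a r$ of colours $p^j_d$ and $p^j_{-d}$ respectively. Every world of colour $p^j_{-d}$ in $[r]_a$ lies in a $d$-successor of $x$, and so falsifies $\psi$. Hence both $r$ and $r'$ survive.

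Thus $\mathsf{tri}^j_{u,v}$ holds at $w$ after the announcement, contradicting (1).

For part 2, use induction on $\psi$.

- The case $\top$ is trivial, and $\Diamond_0\mathsf{bad}$ is false at $x$ by $\mathsf{Loc}$.
- Suppose $x\models\Diamond_0\ell_t$. The node $x$ satisfies some $\ell_{t'}$, and $\mathsf{Loc}$ gives $(t',t)\in C_0$. So $t'=t$.
- Conjunctions follow from the induction hypothesis.
- The case $\psi=\Diamond_v\psi'$ is part 1 with $u=0$. ∎

**Lemma 8 (transfer).** *If $\psi\in\mathcal E$ holds at a reachable node, then it holds at a central node. In particular, no reachable node is bad.*

*Proof.* We claim that if $\psi\in\mathcal E$ is false at all central nodes, then so is $\Diamond_v\psi$. Iterating the claim shows that every $\Diamond_{v_1}\cdots\Diamond_{v_k}\psi$ is false at all central nodes, which proves the lemma.

Suppose that $\psi$ is false at all central nodes, but $x\xrightarrow{v}y$ with $x$ central and $y\models\psi$. Fix witnesses for this move, and choose a layer $j$ different from theirs. Fix $w\in x\cap H$ and announce $\alpha(j,0,\psi)$.

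Both $x$ and $y$ satisfy $\mathsf{ok}$. By (S1), the world $w$, the witnesses of the move, and an $h$-world of $y$ all survive. By (S2), no $p^j_0$-world of $y$ survives. So the second conjunct of $\mathsf{far}^j_v$ holds at $w$ afterwards.

Let $x'$ be any central node. It contains a world $r$ of colour $p^j_0$. By Lemma 7(2), $x'\not\models\Diamond_0\psi$. Every $p^j_0$-world in $[r]_a$ lies in a $0$-successor of $x'$, and so falsifies $\psi$. Hence $r$ survives.

It follows that $h\wedge K_a\hat K_bp^j_0$ holds at $w$ after the announcement. So $\mathsf{far}^j_v$ holds there, contradicting (1). ∎

The next lemma is the source of the high undecidability.

**Lemma 9 (marks are at finite distance).** *From every central node, a finite sequence of moves with directions in $\{0,n,-n\}$ leads to a node satisfying $\ell_t$ for some $t\in\Sigma_*$.*

*Proof.* Let $x$ be central. By $\mathsf{Reach}$, some $w\in x$ satisfies $\mathsf{col}$ and
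$$M|(\mathsf{col}\vee\mathsf{mark}),w\models\mathsf{Can}\,\sigma,\qquad M|\mathsf{col},w\not\models\mathsf{Can}\,\sigma.$$
By (O3), the components of $w$ in these two models differ. The first component must therefore contain a world satisfying $\mathsf{mark}$. Take a shortest path $w=w_0,\dots,w_k$ to such a world within that component. Then $w_0,\dots,w_{k-1}$ satisfy $\mathsf{col}$.

We show by induction on $r$ that the node of $w_r$ in $M$ is obtained from $x$ by moves with directions in $\{0,n,-n\}$. This is clear for $r=0$. Suppose it holds for some $r<k$.

If $w_r\sim_b w_{r+1}$, the node does not change. Otherwise $w_r\sim_i w_{r+1}$ for some $i\ne b$. The colour of $w_r$ is $p^0_v$ for some $v\in\{0,n,-n\}$. Its node is reachable, so it is not bad, by Lemma 8. Hence $w_{r+1}$ has colour $p^0_v$ or $p^0_{-v}$, and the step witnesses a $0$-move or a $v$-move.

The node of $w_k$ is as required. ∎

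### 6.2 Finite patterns

The model $M$ need not be a grid, and Lemmas 7 and 9 apply only at central nodes. We therefore work with finite walks, which can be copied to the centre.

A *pattern* is a sequence
$$\pi=(\Lambda_0,v_1,\Lambda_1,\dots,v_k,\Lambda_k),\qquad k\ge0,\quad \Lambda_r\subseteq\Sigma,\quad v_r\in V.$$
A *realisation* of $\pi$ is a walk $x_0\xrightarrow{v_1}\cdots\xrightarrow{v_k}x_k$ of reachable nodes such that $x_r\models\ell_t$ whenever $t\in\Lambda_r$.

The *position* of index $r$ is $z_r=v_1+\dots+v_r$, with $z_0=0$. We say that $\pi$ *assigns* $t$ to $z_r$ if $t\in\Lambda_r$.

**Lemma 10 (recentring).** *If $\pi$ is realisable, then for each index $r$ it has a realisation in which $x_r$ is central.*

*Proof.* Put $\lambda_m=\bigwedge_{t\in\Lambda_m}\ell_t$. Define
$$F_k=\lambda_k,\qquad F_m=\lambda_m\wedge\Diamond_{v_{m+1}}F_{m+1}\quad(m<k),$$
$$B_0=\lambda_0,\qquad B_m=\lambda_m\wedge\Diamond_{-v_m}B_{m-1}\quad(m>0).$$
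Since moves are reversible, a reachable node occurs at index $r$ of some realisation iff it satisfies $B_r\wedge F_r$. This formula belongs to $\mathcal E$, so Lemma 8 applies. ∎

**Lemma 11 (consistency).** *If a realisable pattern assigns $t$ to $z$ and $t'$ to $z+d$, where $d\in V$, then $(t,t')\in C_d$.*

*Proof.* Call a nonempty word $v_1\cdots v_k$ over $V$ *good* if the pattern
$$(\{t\},v_1,\emptyset,\dots,\emptyset,v_k,\{t'\})$$
is realisable.

Some good word has sum $d$. If the two labels are assigned at different indices, take the walk between those indices, reversed if necessary. If they are assigned at the same index, recentre there and use the $0$-move from that central node to itself.

Two operations preserve both goodness and the sum of a word.

*Contraction: replace adjacent letters $u,v$ by $u+v$, provided $u+v\in V$.* Recentre at the node where the $u$-move starts. This node satisfies $\Diamond_u\Diamond_v\psi$, where $\psi\in\mathcal E$ describes the remaining moves and the final label $t'$. By Lemma 7(1), it satisfies $\Diamond_{u+v}\psi$.

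*Insertion: insert $u,-u$ at any place.* Recentre at that place. The central node there has a $u$-move. Take it and return.

We can also undo a contraction. To replace the letter $u+v$ by $u,v$, insert $u,-u$ before it, and then contract $-u,\,u+v$ to $v$. Consequently, adjacent letters can be swapped whenever their sum lies in $V$.

Now start with a good word of sum $d=(d_1,d_2)$. Split each diagonal letter into a horizontal and a vertical letter. By swaps, arrange the word as a block over $\{0,e,-e\}$ followed by a block over $\{0,n,-n\}$.

Within a block, adjacent letters can be contracted unless they are equal and nonzero. Since $|d_1|,|d_2|\le1$, each block contracts to at most one letter. One further contraction, if needed, shows that the one-letter word $d$ is good.

Recentring at its start gives a central node satisfying $\ell_t\wedge\Diamond_d\ell_{t'}$. By $\mathsf{Loc}$, $(t,t')\in C_d$. ∎

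**Proposition 12.** *If $\Phi$ is satisfiable, then the system has a solution.*

*Proof.* By Lemma 11 with $d=0$, the assignments of a realisable pattern $\pi$ form a finite partial function $c_\pi$ from $\mathbb Z^2$ to $\Sigma$. By the same lemma, $c_\pi$ respects every $C_d$.

We can extend patterns by detours. Suppose that, in some realisation of $\pi$, a walk leads from $x_r$ to a node satisfying $\ell_t$. At index $r$, insert that walk followed by its reverse, and record $t$ at the turning point. The new pattern is realisable. The detour has sum $0$, so all old assignments keep their positions.

Let $z=z_r$ be in the domain of $c_\pi$, and choose a realisation in which $x_r$ is central. Two kinds of extension are then available.

1. For any $v\in V$, we can assign a label to $z+v$. By $\mathsf{Loc}$, the node $x_r$ has a $v$-successor, and that successor satisfies some $\ell_t$.
2. We can assign a marked label to some point in the column of $z$, using the walk from Lemma 9.

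Begin with the pattern $(\{t_0\})$, where $t_0\in\Sigma_0$ and $s\models h_{t_0}$. Enumerate $\mathbb Z^2$. At stage $m$, use finitely many extensions of the first kind to label the $m$-th point. Then use an extension of the second kind to put a marked label in its column.

The realisations may change from step to step, but the partial functions only grow. Their union is a total function on $\mathbb Z^2$. It has an initial label at $0$, respects every $C_d$, and has a marked cell in every column. ∎

Lemma 5 and Propositions 6 and 12 show that $\Phi$ is satisfiable iff $(T,\tau^*)$ has a recurring tiling. **This proves Theorem 3.** With Lemma 4, it also proves Theorem 2(1) and the lower bounds in Theorem 1.

## 7. Upper bounds

### Completion of the proof of Theorem 1

Fix one of the four logics. For a finite sequence $\bar\alpha$ of formulas and a formula $\varphi$, let $S_{\bar\alpha,\varphi}(w)$ say:

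> $w$ survives the successive announcements $\bar\alpha$, and $\varphi$ holds at $w$ in the resulting model.

Survival of a nonempty sequence $\bar\beta\gamma$ is expressed by $S_{\bar\beta,\gamma}(w)$.

Rank the pairs $(\bar\alpha,\varphi)$ lexicographically, first by their total number of announcement quantifiers and then by the total length of their formulas. The semantic clauses define each $S_{\bar\alpha,\varphi}$ from the model and predicates of smaller rank. For quantifiers, the rank drops because they range over EL formulas. The clauses use only Boolean operations, quantification over worlds, and conjunctions and disjunctions over computable sets of formulas.

These clauses therefore have a unique solution on every model. Unwinding them translates $\varphi$ into $L_{\omega_1\omega}$. By the downward Löwenheim–Skolem theorem for $L_{\omega_1\omega}$, a satisfiable $\varphi$ has a countable model.

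Thus $\varphi$ is satisfiable iff there exist a model with domain contained in $\mathbb N$ and a family $S$ of predicates such that the clauses hold and $S_{\emptyset,\varphi}$ is nonempty. The model and the family can be coded by one set of natural numbers, and the condition on that set is arithmetical. So satisfiability is in $\Sigma^1_1$, and validity is in $\Pi^1_1$. ∎

### Proof of Theorem 2(2)

We first use an observation from [13]. A sequential communication $\psi_0,\psi_1,\dots$ of length at most $\omega$ has the same outcome as the simultaneous communication, by the same speakers, of the formulas
$$\Bigl(\bigwedge_{m<k}\psi_m\Bigr)\to\psi_k.$$
Conversely, a simultaneous communication can be listed as such a sequence, because EL is countable. So it suffices to treat the two simultaneous modes.

Given a formula $\varphi$, consider two-sorted first-order structures with a sort of worlds, a sort $\mathcal B$ of sets of worlds, and a membership relation. Finitely many axioms say that:

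- each $\sim_i$ is an equivalence relation;
- $\mathcal B$ contains the set of all worlds and the extensions of the atoms of $\varphi$;
- $\mathcal B$ is closed under complement, intersection and each operation $X\mapsto\{w:[w]_i\subseteq X\}$.

Translate $\varphi$ into this language by the standard translation, with the following clauses for $D_G\psi$ at $w$.

*One formula per agent.* There are sets $X_g\in\mathcal B$ with $[w]_g\subseteq X_g$, for $g\in G$, such that for some (or all) $i\in G$, the translation of $\psi$ holds throughout $[w]_i\cap\bigcap_{g\in G}X_g$.

*Any number of formulas.* For some (or all) $i\in G$, the translation of $\psi$ holds at every $w'\in[w]_i$ satisfying
$$\bigwedge_{g\in G}\forall X\in\mathcal B\ \bigl([w]_g\subseteq X\to w'\in X\bigr).$$
This clause uses the fact that, under the static semantics, it is optimal for the agents to say everything they know.

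By induction, the translation is correct whenever $\mathcal B$ consists of exactly the EL-definable sets. Hence, if $\varphi$ is satisfiable, so is its translation together with the axioms.

Conversely, suppose the translation and the axioms have a model. Take a countable one. Interpret the infinitely many atoms absent from $\varphi$ so that their extensions enumerate $\mathcal B$. By the closure axioms, the EL-definable sets are now exactly the members of $\mathcal B$. So $\varphi$ is satisfiable.

Validity therefore reduces computably to first-order validity, and is recursively enumerable. ∎

## 8. Scope of the results

**One speaker suffices.** Lemma 4 allows $G=\{a\}$. Thus GAL is already non-axiomatisable with two agents and the single quantifier $\langle\{a\}\rangle$, never nested.

**Relation to the known axiomatisations.** The Boolean quantifier of [8] does not satisfy (O1). The quantifier of [6] can consult the model as it was before earlier announcements, so it is not local in the sense of (O3).

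**Infinitely many agents.** The assumption of finitely many agents is the one made in [3, 12, 13]. Lemma 9 needs it, because the formula must control every relation along a path. Undecidability of APAL$^+$ does not need it. Delete $\mathsf{Reach}$ from $\Phi$, replace $\hat K_*$ by $\hat K_a$, and define moves using $a$ only. Omitting Lemma 9 and the conditions on marks, the same proof shows that the resulting formula is satisfiable iff $T$ tiles $\mathbb N^2$. That problem is undecidable [7].

**What remains open.** Theorem 2(2) gives recursive enumerability, but not a natural list of axioms. It does not cover the two static varieties with transfinite communication.

## References

1. T. Ågotnes, P. Balbiani, H. van Ditmarsch and P. Seban. Group announcement logic. *Journal of Applied Logic* 8 (2010), 62–81.
2. T. Ågotnes and H. van Ditmarsch. Coalitions and announcements. *Proceedings of AAMAS*, 2008.
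3. T. Ågotnes, H. van Ditmarsch and T. French. The undecidability of quantified announcements. *Studia Logica* 104 (2016). Corrected version: arXiv:2405.15671.
4. P. Balbiani, A. Baltag, H. van Ditmarsch, A. Herzig, T. Hoshi and T. de Lima. 'Knowable' as 'known after an announcement'. *Review of Symbolic Logic* 1 (2008), 305–334.
5. P. Balbiani and H. van Ditmarsch. A simple proof of the completeness of APAL. *Studies in Logic* 8 (2015). arXiv:1409.2612.
6. A. Baltag, A. Özgün and A. L. Vargas Sandoval. Arbitrary public announcement logic with memory. *Journal of Philosophical Logic* 52 (2023).
7. R. Berger. The undecidability of the domino problem. *Memoirs of the American Mathematical Society* 66 (1966).
8. H. van Ditmarsch and T. French. Quantifying over Boolean announcements. *Logical Methods in Computer Science* 18 (2022). arXiv:1712.05310.
9. H. van Ditmarsch, T. French and R. Galimullin. Satisfiability of quantified Boolean announcements. arXiv:2206.00903.
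10. H. van Ditmarsch, T. French and J. Hales. Positive announcements. arXiv:1803.01696.
11. T. French and H. van Ditmarsch. Undecidability for arbitrary public announcement logic. *Advances in Modal Logic* 7 (2008), 23–42.
12. R. Galimullin and L. B. Kuijer. Satisfiability of arbitrary public announcement logic with common knowledge is $\Sigma^1_1$-hard. *Proceedings of TARK*, 2023. arXiv:2307.05060.
13. R. Galimullin and L. B. Kuijer. Varieties of distributed knowledge. *Advances in Modal Logic*, 2024. arXiv:2505.06619.
14. D. Harel. Effective transformations on infinite trees, with applications to high undecidability, dominoes, and fairness. *Journal of the ACM* 33 (1986), 224–248.
15. L. B. Kuijer. Unsoundness of $R(\Box)$. Manuscript, 2015.
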